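\documentclass[a4paper,11pt]{amsart}
\usepackage[top=2.5cm,bottom=2.7cm,outer=2.2cm,inner=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Bubbles in time-dependent and sampled volatility models}
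\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much local variance is needed to create an asset price bubble. Let $A(x)$ be a measurable bound for the time integral of Dupire's local variance at the price level $x$. We show that a strict local martingale obeying this bound exists if and only if an explicit entropy--energy functional of $A$ is finite. No Markov property or continuity of paths is assumed. If $A(x)=x^2V(\log x)$ with $V$ nondecreasing, the condition becomes $\int^\infty e^{-V(y)/8}\dd y<\infty$. We also show that the same functional governs the discrete-time bubbles of Herdegen and Kreher. For a diffusion martingale, the critical mesh at which sampling produces a discrete-time bubble equals the critical horizon at which redistributing the variance in time can produce a strict local martingale. We give a spectral formula for this number.
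\end{abstract}

\subjclass[2020]{60G44, 60G42, 60J60, 91G20}
\keywords{Bubble, strict local martingale, local volatility, Dupire's equation, entropy, Krein string}
\maketitle

Since the work of Loewenstein and Willard \cite{LW} and Cox and Hobson \cite{CH}, a bubble in continuous time has been understood as a discounted price that is a strict local martingale under the pricing measure; see Protter \cite{Pr} for a survey. A basic problem of this theory is to say how much volatility a bubble requires. For the time-homogeneous model $\mathrm dS_t=\sigma(S_t)\dd W_t$, the answer is due to Delbaen and Shirakawa \cite{DS}, Kotani \cite{Ko} and Mijatovi\'c and Urusov \cite{MU}. With $\sigma^2(x)=x^2V(\log x)$, there is a bubble, on every horizon, if and only if
\begin{equation}\label{eq:DS}
\int_1^\infty\frac{x}{\sigma^2(x)}\dd x=\int_0^\infty\frac{\mathrm dy}{V(y)}<\infty .
\end{equation}

The local volatility of a general model depends on time as well as on the price, cf.~Gy\"ongy \cite{Gy} and Dupire \cite{Du}. In this case the known integral tests rest on comparison with a time-homogeneous model; see Ekstr\"om and Tysk \cite{ET1} and Criens \cite{Cr}. For instance, Criens obtains the martingale property from a bound $\sigma^2(t,x)\le\xi(t)\bar\sigma^2(x)$, where $\xi$ is integrable and $\bar\sigma$ fails \eqref{eq:DS}. The recent criteria of Bayraktar and Xing \cite{BX} and of Guyon, Jeannin and Jourdain \cite{GJJ} concern time-homogeneous factor models and Volterra models, respectively. We are not aware of an exact result in which the volatility may be timed differently at different price levels.

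A quite different threshold has appeared in discrete time. Herdegen and Kreher \cite{HK} call a nonnegative martingale a bubble if it loses mass at one of its drawdowns. For the scheme with Gaussian log returns of nondecreasing variance $V(\log S_k)$, they find a bubble as soon as
\begin{equation}\label{eq:HK}
\int^\infty V(y)^{-1/2}e^{-V(y)/8}\dd y<\infty .
\end{equation}
Thus $V(y)$ need only grow slightly faster than $8\log y$, whereas \eqref{eq:DS} requires superlinear growth. They point out this gap and attribute it to the deterministic time grid \cite[Example 2.7, Remark 2.8]{HK}. This leaves two questions.
\begin{itemize}
\item[(I)] How much variance must a model spend at each price level in order to be a strict local martingale?
\item[(II)] What does a discrete-time bubble on a deterministic grid mean in continuous time?
\end{itemize}

The two questions turn out to have a common answer. Suppose that $\int_0^T\sigma^2(t,x)\dd t\le A(x)$, and consider the \emph{free energy}
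\[
F(A)=\sup_{\int\phi^2=1}\left\{-\int_0^\infty\phi^2\log(x\phi^2)\dd x-\frac12\int_1^\infty A\,(\phi')^2\dd x\right\}.
\]
Our main result, Theorem \ref{thm:main}, states that this bound is compatible with a bubble if and only if $F(A)<\infty$. It holds for every positive Borel function $A$ with $1/A$ locally integrable. The critical growth is $A(x)\approx8x^2\log\log x$. So the threshold in \eqref{eq:HK} is, to leading order, also the threshold for strict local martingales once time-homogeneity is dropped.

In Section \ref{sec:def}, we define variance profiles and their free energy. In Section \ref{sec:nec}, we show that every bubble has finite free energy. The proof uses only the call price surface, and hence also applies to stochastic volatility and jumps. It is based on a nonlocal entropy of the logarithmic slope of this surface. The idea that a Dirichlet energy measures the cost of holding a distribution in place comes from Donsker and Varadhan \cite{DV}.

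In Section \ref{sec:suf}, we prove the converse and derive an integral test. We solve the Euler--Lagrange equation of $F$, much as Rothaus \cite{Ro} did for logarithmic Sobolev inequalities. From the solution we build a call surface as an upper envelope. This is a curved version of the tangent constructions of Chacon and Walsh \cite{CW} and Az\'ema and Yor \cite{AY}.

Finally, in Section \ref{sec:disc}, we answer (II). Except possibly at one critical value of $\Delta$, a diffusion martingale sampled with mesh $\Delta$ is a discrete-time bubble if and only if the variance of a single period can be rescheduled so as to produce a strict local martingale. Two auxiliary results are proved in the appendix.

\section{Definition of variance profiles and their free energy}\label{sec:def}

Fix $T\in(0,\infty)$ and let $S=(S_t)_{t\in[0,T]}$ be a nonnegative c\`adl\`ag local martingale with $S_0=1$. Set
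\[
c(t,x):=1-\E[S_t\wedge x],\qquad \gamma(t):=1-\E[S_t].
\]
Then $c$ is the call price given by put--call parity, and $S$ is a strict local martingale if and only if $\gamma(T)>0$. In $x$, the function $c$ is convex, nonincreasing and $1$-Lipschitz, with limit $\gamma(t)$ at infinity. It is nondecreasing in $t$ by Jensen's inequality, and $c(0,x)=(1-x)^+$. On $(0,\infty)$, the measure $\partial_x^2c(t,\cdot)$ is the law of $S_t$. We write $p(t,\cdot)$ for the density of its absolutely continuous part.

\begin{definition}\label{def:profile}
Let $0\le s<T$. A Borel function $A:[1,\infty)\to[0,\infty]$ is a \emph{variance profile} for $S$ on $[s,T]$ if there is a Borel function $\sigma:[s,T]\times[1,\infty)\to[0,\infty)$ such that, for a.e.~$x\ge1$, the function $c(\cdot,x)$ is absolutely continuous on $[s,T]$ and
\begin{equation}\label{eq:dupire}
\partial_tc(t,x)\le\tfrac12\sigma^2(t,x)p(t,x)\ \text{ for a.e.~}t,\qquad\int_s^T\sigma^2(t,x)\dd t\le A(x).
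\end{equation}
\end{definition}

\begin{remark}
(a) With equality, the first relation in \eqref{eq:dupire} is Dupire's equation. For its validity in the presence of bubbles, see \cite{ET2}.

(b) Suppose that $S$ is continuous, $\mathrm d\langle S\rangle_t=v_t\dd t$ and $\E[v_t\,|\,S_t]\le\sigma^2(t,S_t)$. Then $\int_0^T\sigma^2(t,\cdot)\dd t$ is a variance profile for $S$ by Lemma \ref{lem:ito}. This covers every nonnegative weak solution of $\mathrm dS_t=\sigma(t,S_t)\dd W_t$, for any Borel function $\sigma$.
\end{remark}

\begin{definition}
Let $\cT$ be the set of absolutely continuous nonincreasing functions $\phi:(0,\infty)\to[0,\infty)$ that are constant on $(0,1]$ and have bounded support. With the convention $0\cdot\infty=0$, put
\[
H(\phi):=-\int_0^\infty\phi^2\log(x\phi^2)\dd x,\qquad\cE_A(\phi):=\frac12\int_1^\infty A\,(\phi')^2\dd x .
\]
We call $\phi$ \emph{normalised} if $\int_0^\infty\phi^2\dd x=1$. The \emph{free energy} of $A$ is
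\[
F(A):=\sup\{H(\phi)-\cE_A(\phi):\ \phi\in\cT\text{ normalised}\}.
\]
\end{definition}

If a random variable has density $\phi^2$, then $H(\phi)$ is the differential entropy of its logarithm. Clearly $F$ is nonincreasing in $A$. It suffices to take the supremum over Lipschitz functions, because truncating $\phi'$ approximates $\phi$ uniformly without increasing the energy. Upper bounds for $F$ will come from the following form of the Gibbs inequality.

\begin{lemma}\label{lem:gibbs}
Let $\phi\in\cT$ be normalised and vanish on $[R,\infty)$. Then every bounded Borel function $\theta$ on $[1,R]$ satisfies
\[
H(\phi)\le1+\int_1^R\theta\phi^2\dd x+\log\Big(1+\int_1^Re^{-\theta}\,\frac{\mathrm dx}{x}\Big).
\]
\end{lemma}

\begin{proof}
Put $k:=1$ on $(0,1)$ and $k:=e^{-\theta}/x$ on $[1,R]$. Then
\[
H(\phi)=\phi(1)^2+\int_1^R\theta\phi^2\dd x+\int_0^R\phi^2\log(k/\phi^2)\dd x.
\]
Here $\phi(1)\le1$, and the last term is at most $\log\int_0^Rk\dd x$ by Jensen's inequality.
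\end{proof}

\section{A necessary condition for bubbles}\label{sec:nec}

In this section, we show that no mass can be lost while the free energy is infinite. Fix $1\le R_0<R$ and a Lipschitz function $\phi\in\cT$ that vanishes on $[R,\infty)$. For $h>0$, define
\[
\eta(x,h):=\int_x^\infty\big(\phi(x)-\phi(z)\big)^2\Big(\frac1{z-x}-h\Big)^+\dd z .
\]
We will evaluate $\eta$ at $h=-\partial_x\log c$. This function is integrable at infinity precisely when there is a bubble. The first result shows that $\eta$ is large when $h$ is small.

\begin{lemma}\label{lem:lower}
If $h:[R_0,R]\to(0,\infty)$ is Borel and $\log h$ is bounded, then
\[
\int_{R_0}^R\eta(x,h(x))\dd x\ge\int_{R_0}^R\Big(\log\frac1{xh(x)}-5\Big)\phi(x)^2\dd x .
\]
\end{lemma}

\begin{proof}
Keep only $z\ge2x$ in the definition of $\eta$. Using $(\phi(x)-\phi(z))^2\ge\phi(x)^2-2\phi(x)\phi(z)$ and $\int_x^\infty(1/r-h)^+\dd r\ge\log\frac1{xh}-1$, we get
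\[
\eta(x,h)\ge\phi(x)^2\Big(\log\frac1{xh}-1\Big)-2\int_2^\infty\phi(x)\phi(rx)\frac{\mathrm dr}{r-1}.
\]
The Cauchy--Schwarz inequality gives $\int_{R_0}^R\phi(x)\phi(rx)\dd x\le r^{-1/2}\int_{R_0}^R\phi^2\dd x$. The claim follows since $\int_2^\infty r^{-1/2}(r-1)^{-1}\dd r=2\log(1+\sqrt2)<2$.
\end{proof}

The next result is the key estimate. It bounds the growth of $\int\eta\dd x$ by the variance spent, no matter when it is spent.

\begin{proposition}\label{prop:entropy}
Let $u:[s,T]\times[R_0,\infty)\to[0,1]$ be convex, nonincreasing and $1$-Lipschitz in $x$, and nondecreasing in $t$, with $u(s,\cdot)=0$. Suppose that $u(\cdot,x)$ is absolutely continuous for a.e.~$x$ and that $\partial_tu\le\frac12\sigma^2u_{xx}$ a.e., where $u_{xx}$ is the density of the absolutely continuous part of $\partial_x^2u$. Let $\int_s^T\sigma^2\dd t\le A$ a.e. For $\delta>0$, put $h_\delta(x):=-\partial_x\log(u(T,x)+e^{-x/\delta})$. Then
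\[
\int_{R_0}^R\eta(x,h_\delta(x))\dd x\le\cE_A(\phi)+R\,\delta^2\|\phi'\|_\infty^2 .
\]
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth probability density supported in $(0,1)$. For $\eps\in(0,1)$, set
\[
w(t,x):=\int u(t,x+\eps r)\chi(r)\dd r+e^{-x/\delta},\qquad h:=-\frac{w_x}{w},\quad j:=\frac{w_t}{w},\quad q:=\frac{w_{xx}}{w},\quad\beta:=x+\frac1h .
\]
The function $w$ is smooth in $x$, and $w$ and its $x$-derivatives are absolutely continuous in $t$. On $[s,T]\times[R_0,R]$ we have $j\ge0$ and $q>0$, and $\log h$ is bounded uniformly in $\eps$. Moreover, $h_t=-j_x$ and $\beta_x=q/h^2$. Define
\[
G:=-\partial_h\eta(x,h)=\int_x^\beta\big(\phi(x)-\phi(z)\big)^2\dd z,\qquad b:=\frac{\phi(x)-\phi(\beta)}{h}\ge0 .
\]
Since $\phi$ is nonincreasing, the derivative of $x\mapsto G(t,x)$ satisfies
\[
G_x=\big(\phi(x)-\phi(\beta)\big)^2\beta_x+2\phi'(x)\int_x^\beta\big(\phi(x)-\phi(z)\big)\dd z\ge qb^2-2|\phi'(x)|\,b .
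\]
We have $\partial_t[\eta(x,h)]=Gj_x$, with $G=0$ at $x=R$ and $Gj\ge0$ at $x=R_0$. Integration by parts therefore yields
\begin{equation}\label{eq:balance}
\Big[\int_{R_0}^R\eta(x,h(t,x))\dd x\Big]_{t=s}^{t=T}+\int_s^T\!\!\int_{R_0}^Rjqb^2\dd x\dd t\le\int_s^T\!\!\int_{R_0}^R2j|\phi'|\,b\dd x\dd t .
\end{equation}

Now let $\eps\to0$. By Lebesgue's differentiation theorem for measures, $h,j,q,b$ converge a.e.~to the corresponding quantities for $u+e^{-x/\delta}$, where $q$ is formed with the density $u_{xx}$. The function $b$ stays bounded, and $j$ converges in $L^1$ because $\int_s^T\partial_tu\dd t\le1$. Hence \eqref{eq:balance} persists in the limit, by Fatou's lemma for the term $jqb^2$.

In the limit we have $j\le\frac12\sigma^2q$, so that
\[
j\big(2|\phi'|\,b-qb^2\big)\le\frac jq(\phi')^2\le\frac12\sigma^2(\phi')^2 .
\]
Finally, $h(s,\cdot)=1/\delta$ and $\eta(x,1/\delta)\le\delta^2\|\phi'\|^2_\infty$.
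\end{proof}

\begin{theorem}\label{thm:nec}
Let $A$ be a variance profile for $S$ on $[s,T]$. If $F(A)=\infty$, then $\E[S_T]=\E[S_s]$. Moreover, if $s=0$, then in all cases
\[
1-\E[S_T]\le\exp\big(1-e^{F(A)-6}\big).
\]
\end{theorem}

\begin{proof}
Suppose that $\gamma(T)>\gamma(s)$. Choose $R_0\ge1$ such that $\gamma':=\gamma(T)-c(s,R_0)>0$. The function $u:=(c-c(s,R_0))^+$ satisfies the assumptions of Proposition \ref{prop:entropy}. Indeed, $\partial_tu=0$ a.e.~on $\{u=0\}$, while $\partial_tu=\partial_tc$ and $u_{xx}=p$ a.e.~on $\{u>0\}$.

Let $\phi\in\cT$ be Lipschitz and normalised, and take $R>R_0$ beyond its support. Put $\theta:=0$ on $[1,R_0)$ and $\theta:=\log\frac1{xh_\delta}-5$ on $[R_0,R]$. Lemma \ref{lem:lower} and Proposition \ref{prop:entropy} give
\[
\int_1^R\theta\phi^2\dd x\le\cE_A(\phi)+R\,\delta^2\|\phi'\|_\infty^2.
\]
Since $\gamma'\le u(T,\cdot)\le1$, we also have $\limsup_{\delta\to0}\int_{R_0}^Rh_\delta\dd x\le\log(1/\gamma')$. Apply Lemma \ref{lem:gibbs}, let $\delta\to0$ and take the supremum over $\phi$. This gives
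\[
F(A)\le1+\log\big(1+\log R_0+e^5\log(1/\gamma')\big)<\infty .
\]
For $s=0$ we may take $R_0=1$ and $\gamma'=\gamma(T)$, which yields the stated bound.
\end{proof}

\begin{remark}\label{rem:large}
(a) As $R_0$ can be taken arbitrarily large, the first assertion requires the conditions of Definition \ref{def:profile} only for large $x$.

(b) In models with jumps, the local variance is typically not integrable at $t=0$. This is why we allow $s>0$. If $S$ has a profile of infinite free energy on $[s,T]$ for every $s\in(0,T)$, then it is a martingale, since $\E[S_s]\to1$ as $s\to0$ by Fatou's lemma.
\end{remark}

\section{Characterisation of the variance profiles of bubbles}\label{sec:suf}

Throughout this section, $A:(0,\infty)\to(0,\infty)$ is a Borel function such that $1/A$ is locally integrable. We first show that finite free energy gives rise to a ground state.

\begin{proposition}\label{prop:ground}
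Suppose that $F(A)<\infty$. Then there are $R>1$, $n_0>0$ and a positive, nonincreasing, locally absolutely continuous function $\psi\in L^2(0,\infty)$, constant on $(0,\frac12]$, with the following properties. The function $\theta(x):=\1_{\{x>R\}}\log\frac1{x\psi(x)^2}$ is at least $1$ on $(R,\infty)$, and
\begin{equation}\label{eq:ground}
-\tfrac12A(x)\psi'(x)=N(x):=n_0+\int_0^x\theta\psi\dd z\qquad\text{for a.e.~}x>\tfrac12 .
\end{equation}
Moreover, for all absolutely continuous $f$ on $[1,\infty)$ with bounded support,
\begin{equation}\label{eq:hardy}
\int_1^\infty\theta f^2\dd x\le\cE_A(f),\qquad\text{and}\qquad\int_1^\infty e^{-\theta}\,\frac{\mathrm dx}x<\infty .
\end{equation}
\end{proposition}

\begin{proof}
For $\phi\in\cT$, set $J(\phi):=\int\phi^2+H(\phi)-\cE_A(\phi)$. If $\phi$ is normalised and has finite energy, then $t\mapsto J(\sqrt t\,\phi)$ is maximal at $t=\exp(H(\phi)-\cE_A(\phi))$, and the maximum equals this value of $t$.

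For $n\ge2$, we maximise $J$ over those $\phi\in\cT$ that vanish on $[n,\infty)$. For such functions, $\int\phi^2+H(\phi)\le e+\log n$. So along a maximising sequence, $\phi'$ is bounded in $L^2([1,n],A\dd x)$. Since $1/A$ is integrable on $[1,n]$, weak convergence of the derivatives implies uniform convergence of the functions. Hence a maximiser $\phi_n$ exists, and the scaling above shows that $0<\int\phi_n^2=J(\phi_n)\le e^{F(A)}$. The first-order condition for the nonnegative variable $-\phi_n'$ reads
\begin{equation}\label{eq:EL}
-\tfrac12A\phi_n'=N_n^+\ \text{ a.e.~on }(1,n),\qquad N_n(x):=\int_0^x\phi_n\log\frac1{z\phi_n^2}\dd z .
\end{equation}

We have $\phi_n^2\le e^{F(A)}$, so the $N_n$ are locally uniformly bounded and the $\phi_n$ are locally equicontinuous. A subsequence converges locally uniformly to a nonincreasing function $\psi\in L^2$. It satisfies \eqref{eq:EL} on $(1,\infty)$, and we write $N_\infty$ for the corresponding integral.

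We claim that $\psi>0$. If $\phi_n(1)^2\le\frac12$, then $N_n\ge\phi_n(1)\log\phi_n(1)^{-2}$ on $[1,2]$. Integrating \eqref{eq:EL} then gives
\[
1\ge\log\big(\phi_n(1)^{-2}\big)\int_1^2\frac2A\dd x.
\]
Hence $\psi(1)>0$. Suppose that $\psi$ has a first zero $x_0$. Just to the left of $x_0$, the function $N_\infty$ is increasing and $\psi$ is not constant. Thus $N_\infty=N_\infty(x_0)>0$ on $[x_0,\infty)$. This forces $\psi$ to become negative, which is impossible.

Since $\psi^2$ is nonincreasing and integrable, $x\psi(x)^2\to0$. So $N_\infty$ is eventually increasing. It is also eventually positive, because $\psi$ is not eventually constant. Choose $R>1$ such that $n_0:=N_\infty(R)>0$ and $x\psi(x)^2\le1/e$ for $x\ge R$. Redefine $\psi$ to the left of $R$, keeping it continuous, by $-\frac12A\psi'=n_0$ on $(\frac12,R)$ and $\psi'=0$ on $(0,\frac12)$. This gives \eqref{eq:ground}.

Finally, $(f'-\psi'f/\psi)^2\ge0$ yields $\frac12A(f')^2\ge-N(f^2/\psi)'$. Integrating by parts gives the first part of \eqref{eq:hardy}. The second part holds because $e^{-\theta}/x=\psi^2$ on $(R,\infty)$.
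\end{proof}

To pass from option prices to a process, we use the superposition principle of Figalli \cite{Fi} and Trevisan \cite[Theorem 2.5]{Tr}. Let $(\mu_y)$ be a weakly continuous family of probability measures on $\mathbb R$, indexed by a compact interval. Suppose that $\partial_y\mu_y=\partial_x^2(a\mu_y)$ in the sense of distributions, where $a\ge0$ is Borel and $\iint a\dd\mu_y\dd y<\infty$. Then the martingale problem for $a\,\partial_x^2$ has a continuous solution with marginals $\mu_y$.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $F(A)<\infty$.
\item There is a Borel function $\sigma\ge0$ with $\int_0^T\sigma^2(t,x)\dd t\le A(x)$ for all $x>0$ such that the equation $\mathrm dS_t=\sigma(t,S_t)\dd W_t$, $S_0=1$, has a nonnegative weak solution with $\E[S_T]<1$.
\item $A$ is a variance profile on $[0,T]$ for some nonnegative c\`adl\`ag strict local martingale starting at $1$.
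\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:ito} gives (b) $\Rightarrow$ (c), and Theorem \ref{thm:nec} gives (c) $\Rightarrow$ (a). So assume (a). Take $\psi$ from Proposition \ref{prop:ground} and set $\Psi(x):=\int_0^x\psi\dd z$.

If $\Psi$ is bounded, then
\[
2n_0\int_1^\infty\frac{x-1}{A(x)}\dd x\le\int_1^\infty(x-1)|\psi'|\dd x=\int_1^\infty\psi\dd x<\infty .
\]
In this case $\sigma^2:=A/T$, with absorption at zero, gives a bubble by \eqref{eq:DS}; see \cite[Corollary 4.3]{MU}. We therefore assume that $\Psi(\infty)=\infty$.

\emph{Step 1: the call surface.} We work in an auxiliary time $y\ge y_0:=\Psi(1)$. For $\eps>0$, the function $Y(x):=\Psi(x)+\eps^2/\psi(x)$ is continuous and strictly increasing. Fix $\eps\le1/e$ so small that $Y(\frac12)<y_0$ and
\begin{equation}\label{eq:eps}
\int_0^R\psi\Big(\log^+\frac{\eps}{z\psi^2}+\eps\Big)\dd z\le n_0 .
\end{equation}
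For $y\ge y_0$, put $\ell(y):=Y^{-1}(y)>\frac12$ and
\[
D(y):=y-\Psi(\ell(y))=\frac{\eps^2}{\psi(\ell(y))},\qquad\alpha(y):=\frac1{\psi(1/2)}\exp\Big(-\int_{y_0}^y\frac{\mathrm dr}{D(r)}\Big).
\]
Define
\[
k(y,x):=\alpha(y)\big(y-\Psi(x)\big),\qquad C(y,x):=(1-x)^+\vee\max_{y_0\le r\le y}k(r,x).
\]
Then $k$ is convex in $x$, $k(y_0,x)\le(1-x)^+$, and
\begin{equation}\label{eq:ky}
\partial_yk(y,x)=\alpha(y)\,\frac{\Psi(x)-\Psi(\ell(y))}{D(y)} .
\end{equation}
So $k(\cdot,x)$ increases before time $Y(x)$ and decreases afterwards. The convex function $C(y,\cdot)$ equals $1-x$ on $(0,\frac12]$ and vanishes for large $x$. Hence it is the call function of a probability measure $\mu_y$ with mean $1$ and compact support in $[\frac12,\infty)$. The family $(\mu_y)$ is weakly continuous, and $\mu_{y_0}=\delta_1$.

\emph{Step 2: the process.} Consider the open set $U_y:=\{x>\ell(y):k(y,x)>(1-x)^+\}$. On $U_y$ we have $C(y,\cdot)=k(y,\cdot)$, so $\mu_y$ has density $\alpha(y)|\psi'|=2\alpha(y)N/A$ there. Moreover, $\partial_yC(y,x)=\partial_yk(y,x)\1_{U_y}(x)$ for each $x$ and a.e.~$y$. By \eqref{eq:ky}, this gives $\partial_yC\dd x\dd y=a\dd\mu_y\dd y$, where
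\[
a(y,x):=\frac{A(x)}{2N(x)}\cdot\frac{\Psi(x)-\Psi(\ell(y))}{D(y)}\,\1_{U_y}(x).
\]
Thus $\partial_y\mu_y=\partial_x^2(a\mu_y)$. For each $y_1<\infty$,
\[
\int_{y_0}^{y_1}\!\!\int a\dd\mu_y\dd y=\int_0^\infty\big(C(y_1,x)-C(y_0,x)\big)\dd x<\infty.
\]
Apply the superposition principle on consecutive unit intervals and concatenate the solutions. We obtain a continuous local martingale $(Z_y)_{y\ge y_0}$ with $Z\ge\frac12$, marginals $\mu_y$ and $\mathrm d\langle Z\rangle_y=2a(y,Z_y)\dd y$. Being positive, $Z$ converges and $\langle Z\rangle_\infty<\infty$ a.s.

Put $y(t):=y_0+t/(T-t)$, $S_t:=Z_{y(t)}$ and $\sigma^2(t,x):=2a(y(t),x)y'(t)$ for $t<T$. Put $S_T:=Z_\infty$ and $\sigma(T,\cdot):=0$. On an extension of the probability space, $S$ solves $\mathrm dS_t=\sigma(t,S_t)\dd W_t$ on $[0,T]$.

\emph{Step 3: loss of mass.} For $x\ge1$, let $g(x):=k(Y(x),x)=\eps^2\alpha(Y(x))/\psi(x)$. Then
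\[
(\log g)'=-\frac{\psi}{\eps^2}\Big(\psi+\frac{\eps^2|\psi'|}{\psi^2}\Big)+\frac{|\psi'|}{\psi}=-\frac{\psi^2}{\eps^2}.
\]
Since $\psi\in L^2$, we get $g(\infty)>0$. By bounded convergence, $1-\E[S_T\wedge x]=\lim_{y\to\infty}C(y,x)\ge g(x)$. Hence $\E[S_T]\le1-g(\infty)<1$.

\emph{Step 4: the variance spent.} Fix $x>0$. If $x\in U_y$, then $y>\Psi(x)$ and
\[
\Psi(x)-\Psi(\ell(y))=\int_0^x\psi(z)\1_{\{y<Y(z)\}}\dd z.
\]
For $y<Y(z)$ we have $D(y)\ge y-\Psi(z)$. Integrating first over $y\in(\Psi(x),Y(z))$, we obtain
\[
\frac{N(x)}{A(x)}\int_0^T\sigma^2(t,x)\dd t\le\int_0^x\psi(z)\log^+\frac{\eps^2}{\psi(z)(\Psi(x)-\Psi(z))}\dd z .
\]
Since $z\psi(z)\le\Psi(x)$, the logarithm is at most
\[
\log^+\frac{\eps}{z\psi(z)^2}+\log^+\frac{\eps\Psi(x)}{\Psi(x)-\Psi(z)}.
\]
The integral of the second term against $\psi(z)\dd z$ equals $\Psi(x)\int_0^1\log^+(\eps/r)\dd r=\eps\Psi(x)$. Therefore
\[
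\frac{N(x)}{A(x)}\int_0^T\sigma^2(t,x)\dd t\le\int_0^x\psi\Big(\log^+\frac{\eps}{z\psi^2}+\eps\Big)\dd z\le N(x).
\]
For the last inequality we used \eqref{eq:eps} on $(0,R]$. On $(R,\infty)$ the bracket is at most $\theta$, because $\theta\ge1$ and $\eps\le1/e$. This proves (b).
\end{proof}

Under a monotonicity assumption, the criterion reduces to an integral test.

\begin{corollary}\label{cor:test}
Let $A(x)=x^2V(\log x)$ for $x\ge1$, where $V:[0,\infty)\to(0,\infty)$ is nondecreasing. Then the conditions of Theorem \ref{thm:main} hold if and only if
\[
\int_0^\infty e^{-V(y)/8}\dd y<\infty .
\]
\end{corollary}

\begin{proof}
For $f(x)=x^{-1/2}g(\log x)$ we have $\cE_A(f)=\frac12\int_0^\infty V(g'-g/2)^2\dd y$. If $g$ is Lipschitz with bounded support, monotonicity of $V$ gives $\int_0^\infty V(g^2)'\dd y\le0$. Hence $\cE_A(f)\ge\frac18\int_1^\infty V(\log x)f^2\dd x$. If the integral in the statement converges, then $F(A)<\infty$ by Lemma \ref{lem:gibbs}.

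Conversely, let $F(A)<\infty$ and take $\theta$ from \eqref{eq:hardy}. For $n\in\N$, let $L_n$ be the length of the interval $\{8(n-1)\le V<8n\}$. Let $I$ be a subinterval of finite length $L\ge n$. Take for $g$ the first Dirichlet sine function of $I$, with $\int g^2=1$. Then $g^2\le2/L$ and $\cE_A(f)\le n(1+4\pi^2/L^2)\le n+4\pi^2$. By Jensen's inequality and \eqref{eq:hardy},
\[
\int_Ie^{-\theta(e^y)}\dd y\ge\frac L2\exp\Big(-\int\theta f^2\dd x\Big)\ge\frac L2e^{-n-4\pi^2}.
\]
So every $L_n$ is finite, and the sum of $L_ne^{-n}$ over all $n$ with $L_n\ge n$ converges. The remaining terms are trivially summable.
\end{proof}

\begin{example}
Let $V(y)=8\log y+8\kappa\log\log y$ for large $y$. Then a bubble with profile $A$ exists if and only if $\kappa>1$, although the time-homogeneous model with this profile is a martingale for every $\kappa$. In particular, by Remark \ref{rem:large}(a), every nonnegative solution of $\mathrm dS_t=\sigma(t,S_t)\dd W_t$, $S_0=1$, is a martingale on $[0,T]$ if
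\[
\int_0^T\sigma^2(t,x)\dd t\le8x^2\log\log x\qquad\text{for all large }x.
\]
The constant $8$ cannot be increased.
\end{example}

\begin{remark}
Theorem \ref{thm:main} characterises profiles rather than individual surfaces $\sigma$. A profile of finite free energy is shared by bubbles and by martingales. The volatility constructed above is degenerate, and we do not claim uniqueness in law for it.
\end{remark}

\section{Relation to the drawdown definition of bubbles in discrete time models}\label{sec:disc}

In this final section, $\sigma:(0,\infty)\to(0,\infty)$ is a Borel function such that $m(\mathrm dx):=2\sigma^{-2}(x)\dd x$ is locally finite. Let $X$ solve $\mathrm dX_t=\sigma(X_t)\dd W_t$ under $\p$, with $X_0=1$ and absorption at zero. We assume that \eqref{eq:DS} fails, so that $X$ is a true martingale. For $\Delta>0$, consider the discrete-time martingale $X^\Delta:=(X_{k\Delta})_{k\in\N_0}$.

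A \emph{drawdown} is a step in which the process strictly decreases. Following \cite{HK}, $X^\Delta$ is a \emph{bubble} if, for some $k$, its expectation at the $k$-th drawdown is less than $1$. Let $\q$ be the measure on the canonical space with density process $X$. Since $X_t\to0$ $\p$-a.s., we have $X_t\to\infty$ $\q$-a.s., and \cite[Theorem 1.4]{HK} takes the form
\begin{equation}\label{eq:char}
X^\Delta\text{ is a bubble}\iff\q[X^\Delta\text{ has finitely many drawdowns}]>0 .
\end{equation}

Let $\lambda_1^n<\lambda_2^n<\cdots$ be the eigenvalues of $-\frac12\sigma^2\partial_x^2$ on $(1,n)$ with boundary conditions $f(1)=f'(n)=0$. By the min--max principle, they are nonincreasing in $n$. Put $\lambda_k:=\lim_n\lambda_k^n$ and
\[
\Lambda(\Delta):=\sum_{k\ge1}\frac{e^{-\Delta\lambda_k}}{\lambda_k}=\sup_n\sum_{k\ge1}\frac{e^{-\Delta\lambda_k^n}}{\lambda_k^n}\in(0,\infty].
\]
Krein's trace formula \cite{KK} says that $\Lambda(0)=\int_1^\infty(x-1)\,m(\mathrm dx)$. So the classical test \eqref{eq:DS} is the condition $\Lambda(0)<\infty$.

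\begin{theorem}\label{thm:disc}
For every $\Delta>0$, each of the following statements implies the next:
\begin{enumerate}
\item $F(\Delta\sigma^2)<\infty$.
\item $\Lambda(\Delta)<\infty$.
\item $X^\Delta$ is a bubble.
\item $F(T\sigma^2)<\infty$ for every $T>\Delta$.
\end{enumerate}
\end{theorem}

For the proof, we recall some facts on one-dimensional diffusions, cf.~\cite[Chapter II]{BS} and \cite{FPY}. The process $X$ killed outside an interval $I$ has a symmetric transition density $p_t^I$ with respect to $m$. This density increases with $I$, and $t\mapsto p^I_t(x,x)$ is nonincreasing. If $I$ is relatively compact in $(0,\infty)$, we write $\lambda(I)$ for the smallest Dirichlet eigenvalue on $I$.

Fix $\rho>1$. For $x\ge1$, the \emph{loop at $x$} is the path between the first visit to $x$ and the last visit to $x$ before $\rho x$ is reached. By the last exit decomposition, the loop is independent of the pieces of path before and after it. Its duration $\zeta(x)$ has the density
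\begin{equation}\label{eq:loop}
t\mapsto\frac{p_t^{(0,\rho x)}(x,x)}{x(1-1/\rho)} .
\end{equation}
Given $\zeta(x)$, the loop is a bridge of the killed diffusion from $x$ to $x$, so its law is invariant under time reversal. As $\q$ is an $h$-transform of $\p$, the loop has the same law under $\q$ as for the $\p$-diffusion started at $x$.

\begin{lemma}\label{lem:loop}
Suppose that $X^\Delta$ is a bubble. If $t>\Delta$, $x_1\ge1$ and $x_{i+1}\ge\rho x_i$ for all $i$, then $\sum_i\q[\zeta(x_i)>t]<\infty$.
\end{lemma}

\begin{proof}
Suppose that the sum diverges. Split the indices into two sets $I_1$ and $I_2$, on each of which it diverges. Under $\q$, the loops at the points $x_i$ and the pieces of path between them are independent.

As \eqref{eq:loop} is nonincreasing, the density of $\zeta(x_i)$ modulo $\Delta$ is at least $\q[\zeta(x_i)>\Delta]/\Delta$. So for $i\in I_1$ there is an event $B_i$ of probability $\q[\zeta(x_i)>\Delta]$, determined by the $i$-th loop and an independent randomisation, given which $\zeta(x_i)$ is uniform modulo $\Delta$. For $i\in I_2$, put $B_i:=\{\zeta(x_i)>t\}$.

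Condition on the indicators of all the $B_i$. The pieces of path remain independent. By the Borel--Cantelli lemma, there are a.s.~indices $i_1<j_1<i_2<j_2<\cdots$, with $i_k\in I_1$ and $j_k\in I_2$, whose events occur. Given the path up to the start of loop $i_k$, the starting time of loop $j_k$ is uniform modulo $\Delta$ and independent of loop $j_k$. Hence that loop contains at least two grid times with probability at least $\min(1,t/\Delta-1)$.

By reversibility of the loop and uniformity of the grid, the sequence of values at these grid times has the same law as its reversal. The values are a.s.~distinct. So, given that there are at least two, they contain a drawdown with probability at least $\frac12$. By the conditional Borel--Cantelli lemma, there are $\q$-a.s.~infinitely many drawdowns. This contradicts \eqref{eq:char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
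(a) $\Rightarrow$ (b). Apply Proposition \ref{prop:ground} to $A=\Delta\sigma^2$. By \eqref{eq:ground}, $\Delta\psi(x)\ge N(x)\,m((x,\infty))$ for $x\ge1$. Since $N(x)\ge n_0+(x-R)^+\psi(x)$, the function $x\,m((x,\infty))$ is bounded on $[1,\infty)$.

Fix $n$ and let $e_k$ be $L^2(m)$-orthonormal eigenfunctions for the $\lambda_k^n$. Put
\[
f_k(x):=\frac{e_k'(x)}{\sqrt{\lambda_k^n}}=\sqrt{\lambda_k^n}\int_x^ne_k\dd m,\qquad x\in[1,n],
\]
and $f_k:=0$ beyond $n$. Then $\int f_k^2\dd x=1$ and $\cE_A(f_k)=\Delta\lambda_k^n$. By \eqref{eq:hardy} and Jensen's inequality, $e^{-\Delta\lambda_k^n}\le\int e^{-\theta}f_k^2\dd x$. Parseval's identity gives $\sum_kf_k(x)^2/\lambda_k^n=m((x,n))$. Hence
\[
\Lambda(\Delta)\le\int_1^\infty e^{-\theta(x)}\,m((x,\infty))\dd x<\infty .
\]

(b) $\Rightarrow$ (c). Let $p^n\ge p^{(1,n)}$ be the transition density with killing at $1$ and reflection at $n$. Its Green function is $(y\wedge z)-1$. By symmetry and the eigenfunction expansion,
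\[
\sum_k\frac{e^{-\Delta\lambda_k^n}}{\lambda_k^n}=2\iint_{1<z<y<n}(z-1)\,p_\Delta^n(y,z)\,m(\mathrm dy)\,m(\mathrm dz).
\]
Under $\q$, the expected occupation measure of $X$ on $(1,\infty)$ is $y\,m(\mathrm dy)$, and the killed transition density is $(z/y)p_\Delta^{(1,n)}(y,z)$. Using $z\le2(z-1)$ for $z\ge2$ and letting $n\to\infty$, we get
\[
\int_0^\infty\q\Big[2\le X_{r+\Delta}<X_r,\ \min_{[r,r+\Delta]}X>1\Big]\dd r\le\Lambda(\Delta)<\infty .
\]
Recall that $X\to\infty$ under $\q$. So $\q$-a.s., the set of $r$ modulo $\Delta$ for which $(X_{r+k\Delta})_k$ has infinitely many drawdowns is Lebesgue null. The same then holds for the path after the first hitting time $\tau$ of $2$. The time $\tau$ is independent of that path. It also has a density, being the sum of $\zeta(1)$, with $\rho=2$, and an independent random variable. Hence $-\tau$ a.s.~avoids the null set. Thus $X^\Delta$ has finitely many drawdowns $\q$-a.s., and \eqref{eq:char} gives (c).

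(c) $\Rightarrow$ (d). Fix $t'>t>\Delta$ and an integer $L>8$, and let $\rho:=e^{L+1}$.

We first show that $x\,m((x,2x))<1$ for all large $x$. The $\p$-diffusion is a time-changed Brownian motion. So $\zeta(x)$ has the law of $\frac12\int l\dd m$, where $l$ is the local time field of a Brownian motion started at $x$, taken at its last visit to $x$ before it leaves $(0,\rho x)$. The event $\{\min_{[x,2x]}l>2tx\}$ has positive probability, which by scaling does not depend on $x$. Hence $\q[\zeta(x)>t]$ is bounded away from zero on the set where $x\,m((x,2x))\ge1$. By Lemma \ref{lem:loop}, this set is bounded.

Consequently, the intervals $J_i:=(e^i,\rho e^i)$, $i\in\N_0$, satisfy $K:=\sup_i\rho e^i\,m(J_i)<\infty$. The $L^2(m)$-normalised first Dirichlet eigenfunction of $J_i$ has square at least $1/m(J_i)$ at some $x_i\in J_i$. Since $J_i\subset(0,\rho x_i)$, \eqref{eq:loop} gives
\[
\q[\zeta(x_i)>t]\ge\frac1{x_i}\int_t^\infty p_r^{J_i}(x_i,x_i)\dd r\ge\frac{e^{-t\lambda(J_i)}}{K\lambda(J_i)}\ge\frac{t'-t}{K}\,e^{-t'\lambda(J_i)} .
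\]
Apply Lemma \ref{lem:loop} along each residue class of $i$ modulo $2L+2$. This yields $\sum_ie^{-t'\lambda(J_i)}<\infty$. By Lemma \ref{lem:local}, $F(T\sigma^2)<\infty$ for $T=t'/(1-8/L)$. As this number can be made arbitrarily close to $\Delta$, (d) follows.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:disc} together answer question (II).

\begin{corollary}
Let $\Delta^*:=\inf\{\Delta>0:\Lambda(\Delta)<\infty\}\in[0,\infty]$. For every positive $\Delta\ne\Delta^*$, the following are equivalent:
\begin{enumerate}
\item $\Delta>\Delta^*$.
\item The sampled martingale $X^\Delta$ is a bubble in discrete time.
\item There is a local volatility $\tilde\sigma$ with $\frac1\Delta\int_0^\Delta\tilde\sigma^2(t,x)\dd t\le\sigma^2(x)$ for all $x>0$ for which some nonnegative weak solution starting at $1$ is a strict local martingale on $[0,\Delta]$.
\end{enumerate}
\end{corollary}

At $\Delta=\Delta^*$, our results give (c) $\Rightarrow$ (b), but not the converse.

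\begin{example}
Let $\sigma^2(x)=x^2\log\log(x\vee e^e)$. Then $\Delta^*=8$ by Corollary \ref{cor:test}. For $\Delta<8$, the process $X^\Delta$ is not a bubble, and no timing of the variance within a period produces a strict local martingale. For $\Delta>8$, both kinds of bubble occur.
\end{example}

\appendix
\section{Auxiliary results}

The absolute continuity in the first lemma also follows from Krylov's estimates \cite[Chapter 2]{Kr}. We include a short direct argument.

\begin{lemma}\label{lem:ito}
Let $S$ be a nonnegative continuous local martingale with $S_0=1$ and $\mathrm d\langle S\rangle_t=v_t\dd t$. Let $\sigma$ be a finite Borel function with $\E[v_t\,|\,S_t]\le\sigma^2(t,S_t)$ for a.e.~$t$. Then $\int_0^T\sigma^2(t,\cdot)\dd t$ is a variance profile for $S$ on $[0,T]$.
\end{lemma}

\begin{proof}
On $[0,T]\times(0,\infty)$, consider the measures
\[
\mu:=\p[S_t\in\mathrm dx]\dd t,\qquad\nu:=\E[v_t;S_t\in\mathrm dx]\dd t,\qquad\kappa:=\E[v_t\wedge1;S_t\in\mathrm dx]\dd t .
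\]
For nonnegative $f\in C_c((0,\infty))$, apply It\^o's formula to the function $y\mapsto\int f(x)(x-y)^+\dd x$, which is bounded on $[0,\infty)$. After localisation, this gives
\begin{equation}\label{eq:ito}
\int f(x)\big(c(t,x)-c(0,x)\big)\dd x=\frac12\int_{[0,t]\times(0,\infty)}f\dd\nu .
\end{equation}
Let a superscript $\eps$ denote mollification in $x$. Since $\kappa\le\mu$ and $\kappa\le\nu$, we have $(\kappa^\eps)^2\le2c_t^\eps c_{xx}^\eps$. For nonnegative $\chi\in C_c^\infty((0,\infty))$ and small $\eps$,
\[
\iint2c_t^\eps c_{xx}^\eps\chi=-\Big[\int(c_x^\eps)^2\chi\dd x\Big]_{t=0}^{t=T}-2\iint c_t^\eps c_x^\eps\chi'\le\int\big(\chi+2|\chi'|\big)\dd x .
\]
So $\kappa$ has a locally square integrable density. As $\nu\ll\kappa$, the measure $\nu$ has a density too. This density is at most $\sigma^2p$, because $\nu\le\sigma^2\mu$. The claim now follows from \eqref{eq:ito}, first for a countable dense set of times containing $T$, and then for all times by monotonicity of $c$.
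\end{proof}

\begin{lemma}\label{lem:local}
In the setting of Section \ref{sec:disc}, let $L>8$, $t>0$ and $J_i=(e^i,e^{i+L+1})$. If $\sum_{i\ge0}e^{-t\lambda(J_i)}<\infty$, then $F(T\sigma^2)<\infty$ for $T=t/(1-8/L)$.
\end{lemma}

\begin{proof}
For $x\ge1$, put $\theta(x):=\inf_{i\ge0}\big(\lambda(J_i)+|\log x-i|\big)$. This function is nonnegative and $1$-Lipschitz in $\log x$, and $\int_1^\infty e^{-t\theta}\dd x/x<\infty$. For $s\ge1$, let $r:=e^Ls$ and $I:=(s,r)$. Then $I\subset J_{\lfloor\log s\rfloor}$, so $\lambda(I)\ge\theta(s)-1$.

Let $\phi\in\cT$ be normalised, with mean value $\bar\phi$ on $I$. The function $f(x):=\int_s^x(\phi-\bar\phi)\dd z$ vanishes at both ends of $I$. Hence $\int_I(f')^2=-\int_If\phi'$ and $\lambda(I)\int_If^2\dd m\le\int_I(f')^2$. By the Cauchy--Schwarz inequality,
\[
\frac12\int_I\sigma^2(\phi')^2\dd x\ge\lambda(I)\int_I(\phi-\bar\phi)^2\dd x .
\]
The same inequality and $|I|\ge r/2$ give $|I|\bar\phi^2\le4\int_I\phi^2\sqrt{x/r}\dd x$. Therefore
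\[
\frac12\int_I\sigma^2(\phi')^2\dd x\ge\int_I\Big(\theta(s)-4\theta(s)\sqrt{x/r}-1\Big)\phi(x)^2\dd x .
\]
Integrate this over $s\ge1$ against $\mathrm ds/s$. For fixed $x$, the set of $s$ with $x\in I$ has measure at most $L$, and exactly $L$ if $x\ge e^L$. On this set, $|\theta(s)-\theta(x)|\le L$, and the integral of $\sqrt{x/r}$ is at most $2$. Since $\theta$ is bounded on $[1,e^L]$, we obtain
\[
L\,\cE_{\sigma^2}(\phi)\ge(L-8)\int_1^\infty\theta\phi^2\dd x-K
\]
with a constant $K$ that does not depend on $\phi$. Now apply Lemma \ref{lem:gibbs} to $t\theta$.
\end{proof}

\end{document}
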